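# Online Control with Predictions and Hard Constraints: A Rate-Optimal Algorithm and the Fundamental Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online control of linear systems with hard convex constraints, strongly convex time-varying costs, and predictions of the next $W$ stages. Without constraints, the dynamic regret is known to decay exponentially in $W$. We show that with constraints the worst-case law is inverse-square. An algorithm that executes half of each plan has regret $O(T/W^2)$ on every controllable system, and competitive ratio $1+O(1/W^2)$ if the costs are smooth and nonnegative. Both orders are optimal, already for scalar quadratic tracking with a ramp limit. The same algorithm is also rate-optimal system by system: on any polyhedral system, it attains every polynomial rate that some online algorithm attains, and an exponential rate whenever one is attainable. Standard model predictive control lacks this property. Its regret is $O(T/W)$, and this exponent cannot be improved.

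## I. Introduction

Generators have ramp limits, batteries have finite capacity, and actuators saturate. Such systems are usually operated with a short forecast of prices or targets, and handling their constraints is a main reason for using model predictive control (MPC).

Li, Qu and Li [1] asked what a finite prediction window allows an online algorithm to achieve. For strongly convex costs with quadratic switching costs, they proved upper and lower regret bounds that decay exponentially in the window length $W$. Exponential bounds were later obtained for unconstrained linear systems [2]–[4]. Constraints that couple the stages were left open in [1] and again in [4]. This leads to the following question.

*Q: under hard constraints, how much is a prediction window worth, and which algorithm extracts that value?*

**Contributions:** We analyze Half-Window Control (HWC), which solves the $W$-stage problem, executes the first half of the solution, and repeats.

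First, HWC has regret $O(T/W^2)$ (Theorem 1). The constraints only need to be convex and controllable. The costs may be nonsmooth, and nothing is assumed about which constraints are active. For smooth nonnegative costs, the competitive ratio is $1+O(1/W^2)$ (Theorem 2).

Second, no randomized online algorithm improves either order (Theorem 3). The hard instances are those of the model in [1] with one ramp constraint added.

Third, HWC also achieves the best rate on systems that are easier than the worst case (Theorem 4). The proof converts any slow decay of the influence of the future into a lower bound for all algorithms on the same system.

Finally, for every $\epsilon>0$ there is a time-invariant system on which MPC has regret $\Omega(T/W^{1+\epsilon})$ (Theorem 5). Replanning at every stage can thus be polynomially worse than replanning rarely.

**Related work:**

*Regret of predictive control.* Exponential guarantees for constrained or nonlinear problems [5]–[7] rest on exponential decay of sensitivity, which is derived from regularity conditions that must hold uniformly in the horizon. An inventory example in [5] shows that this decay can fail along a saturated zigzag. Theorem 3 uses the same mechanism and turns it into a tight bound for all algorithms. Time-varying economic MPC has been analyzed under turnpike assumptions [8].

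*Online convex optimization.* The closest work is by Badiei, Li and Wierman [9]. For convex costs with ramp constraints, they bound the regret of Averaging Fixed Horizon Control [10] by order $T/W$, and prove optimality within a class of forward-looking algorithms. A ratio of $1+O(1/W)$ is known under growth conditions without coupling constraints [11]. It is shown in [10] that MPC may fail to benefit from long windows when costs are not strongly convex.

*Commitment.* Executing several steps of a plan is an existing idea. It appears in multistep MPC [12], in [6], and in the subroutines of Committed Horizon Control [13]. What is new here is the analysis and the optimality of this rule. Bounding rolling-horizon errors by the oscillation of a difference of value functions is also classical; see e.g. [14].

**Notations:** $\|\cdot\|$ is the Euclidean norm. For a sequence $y=(y_a,\dots,y_b)$ we write $\|y\|^2=\sum_{t=a+1}^b\|y_t\|^2$. Let $\operatorname{osc}\phi=\sup_{\mathbb X}\phi-\inf_{\mathbb X}\phi$ and $(s)_+=\max\{s,0\}$. The letters $C,c$ denote positive constants that may change from line to line. They may depend on the system and the cost parameters, but not on $W$, $T$ or the instance.

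## II. Problem Formulation

Let $\mathbb X\subset\mathbb R^n$ be a compact convex set of diameter $D$. A *system* is a family $\mathcal Z$ of closed convex subsets of $\mathbb X\times\mathbb X$. An instance consists of $x_0\in\mathbb X$, sets $Z_t\in\mathcal Z$ and costs $f_t$. The offline problem is

$$
\min_{x_1,\dots,x_T}\ \mathsf C_T(x)=\sum_{t=1}^T f_t(x_{t-1},x_t)\quad\text{s.t. }(x_{t-1},x_t)\in Z_t\ \text{ for all }t. \tag{1}
$$

An online algorithm $\mathcal A$ chooses $x_t$ knowing $(f_s,Z_s)$ for $s\le t+W-1$, and must satisfy every constraint. Its dynamic regret is $\mathrm{Reg}(\mathcal A)=\mathsf C_T(x^{\mathcal A})-\mathsf C_T(x^*)$, where $x^*$ solves (1).

A *path* on $[a,b]$ is a sequence $y_a,\dots,y_b$ whose *transitions* $(y_{t-1},y_t)$ lie in $Z_t$. Its cost is $J_{a,b}(y)=\sum_{t=a+1}^b f_t(y_{t-1},y_t)$. Convex combinations of paths are paths. The next two assumptions are in force throughout.

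**Assumption 1 (Controllability).** There are $N\ge1$ and $r>0$ such that, for any $Z_1,\dots,Z_N\in\mathcal Z$, any $x\in\mathbb X$ and any $\|v\|\le r$, some path on $[0,N]$ leads from $x$ to $v$.

In particular $D\ge 2r$, and every path can be continued.

**Assumption 2 (Strong convexity).** There is $\alpha>0$ such that each $f_t(x,x')-\frac\alpha2\|x'\|^2$ is continuous and convex on $\mathbb X\times\mathbb X$.

Let $\phi$ be convex, and let $z$ minimize $J_{a,b}(z)+\phi(z_b)$ among the paths with a given starting point. By Assumption 2, every path $y$ with that starting point satisfies

$$
J_{a,b}(y)+\phi(y_b)-J_{a,b}(z)-\phi(z_b)\ge\tfrac\alpha2\|y-z\|^2. \tag{2}
$$

**Example 1 (Switching costs and ramp limits).** The model of [1] has $f_t(x,x')=h_t(x')+\frac\beta2\|x'-x\|^2$ and $Z_t=\mathbb X\times\mathbb X$. A ramp limit adds the constraint $\|x'-x\|\le\bar u$. Assumption 1 holds in both cases if $0$ is interior to $\mathbb X$.

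**Example 2 (Constrained linear control).** Let $x_t=A_tx_{t-1}+B_tu_t+\zeta_t$, with $x_t\in\mathbb X$ and $u_t$ in a compact convex set $\mathbb U$. If $B_t$ has full column rank, then $u_t$ is an affine function of $(x_{t-1},x_t)$. So a strongly convex state cost plus a convex input cost fits (1). Now take a time-invariant controllable pair with $\zeta_t=0$, and with the origin interior to $\mathbb X$ and $\mathbb U$. Then Assumption 1 holds as soon as all of $\mathbb X$ can be driven to the origin, within the constraints, in a bounded number of steps.

## III. Online Algorithm Design

### A. Offline Optimization and the Loss of a Plan

Let $V_t(x)$ be the least cost of a path on $[t,T]$ that starts at $x$. Following a path $y$ from time $s$ to time $s'$ incurs the *loss*

$$
J_{s,s'}(y)+V_{s'}(y_{s'})-V_s(y_s). \tag{3}
$$

The loss is nonnegative and nondecreasing in $s'$. The regret of an algorithm is the sum of its losses over any partition of $[0,T]$. This is the performance difference identity, which is also used in [5].

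With hard constraints, $V_t$ can have kinks, so even a small correction to a plan can have a first-order cost. We will see that following a single plan for half a window loses only $O(1/W)$ in total. This suggests replanning rarely.

### B. Half-Window Control (HWC)

**Algorithm 1** (commitment length $K\le W$). For $s=0,K,2K,\dots$ with $s<T$:

1. Compute a *plan*: a path $y$ from $x_s$ that minimizes $J_{s,\min\{s+W,T\}}(y)$.
2. Play $x_t=y_t$ for $s<t\le\min\{s+K,T\}$.

MPC is the case $K=1$. **HWC** is the case $K=\lfloor W/2\rfloor$. It has no terminal cost and no tuning parameter. A feasible plan is *$\eta$-optimal* if its cost is within $\eta$ of the minimum in Step 1. Plans are exact unless stated otherwise.

## IV. Theoretical Analysis of the Algorithm

This section proves the upper bounds. We begin with two lemmas on joining paths. Put $\kappa=r/(2D)$ and $\rho=(1-\kappa)^{1/N}$, and define

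$$
w_j=\begin{cases}0,& j\le -N,\\ 1,&-N<j\le0,\\ (1-\kappa)^{\lceil j/N\rceil-1},& j\ge1,\end{cases}
\qquad H=\sum_jw_j=N\Big(1+\frac{2D}r\Big).
$$

Note that $w_j\le\rho^{j-N}$ for $j\ge1$.

**Lemma 1 (Catching up).** *Let $z$ be a path on $[k,e]$ and let $x\in\mathbb X$. There is a path $p$ on $[k,e]$ with $p_k=x$ and*

$$
(p_{t-1},p_t)\in(1-w_{t-k})(z_{t-1},z_t)+w_{t-k}Z_t\qquad(k<t\le e).
$$

*For two paths $z^0,z^1$ and the same $x$, one can arrange that $\|p^0-p^1\|^2\le(N+1)\|z^0-z^1\|^2$.*

*Proof.* Cut $[k,e]$ into pieces of $N$ stages, numbered $j=0,1,\dots$. On piece $j$, ending at time $b$, let $w=(1-\kappa)^j$ and $p=(1-w)z+ws$. Here $s$ is a path that starts at $x$ if $j=0$, starts at $0$ otherwise, and ends at $\kappa z_b$. It exists because $\|\kappa z_b\|\le r/2$. Then $p_b=(1-(1-\kappa)w)z_b$, which is where the next piece starts. On a shorter last piece, impose no endpoint on $s$.

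Now consider two paths. On a shorter last piece, or when the targets $\kappa z^0_b,\kappa z^1_b$ coincide, use the same $s$ for both. Otherwise, the line through the targets cuts the ball of radius $r$ in a chord of length at least $r$. Choose paths to the two ends of this chord, and let $s^0,s^1$ be the appropriate convex combinations of them. Then $\|s^0_t-s^1_t\|\le(D\kappa/r)\|z^0_b-z^1_b\|$. Hence $\|p^0_t-p^1_t\|^2\le\|z^0_t-z^1_t\|^2+\|z^0_b-z^1_b\|^2$ on the piece. Summing over $t$ gives the claim. ∎

**Lemma 2 (Splicing).** *Let $y$ be a path on $[0,k]$ with $k\ge N$, and let $z$ be a path on $[k,e]$. Let $\pi_t$ denote the transition of $y$ for $t\le k$ and that of $z$ for $t>k$. Put $\delta=\|y_k-z_k\|$ and $\varepsilon=\delta/(\delta+2r)$. There is a path $\xi$ on $[0,e]$ that agrees with $y$ on $[0,k-N]$ and satisfies*

$$
(\xi_{t-1},\xi_t)\in(1-\varepsilon w_{t-k})\pi_t+\varepsilon w_{t-k}Z_t\qquad(1\le t\le e).
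$$

*Proof.* Assume $\delta>0$ and let $v=r(z_k-y_k)/\delta$. Then

$$
(1-\varepsilon)y_k+\varepsilon v=(1-\varepsilon)z_k-\varepsilon v. \tag{4}
$$

On $[k-N,k]$, take $\xi=(1-\varepsilon)y+\varepsilon s$, where $s$ leads from $y_{k-N}$ to $v$. On $[k,e]$, take $\xi=(1-\varepsilon)z+\varepsilon p$, where $p$ is given by Lemma 1 with $x=-v$. The two parts meet by (4). ∎

We call $J_{0,e}(\xi)-J_{0,k}(y)-J_{k,e}(z)$ the *extra cost* of the splice. The next lemma bounds the loss of one plan. Time is shifted so that the plan starts at $0$.

**Lemma 3.** *Let $8N\le W<T$ and $K\le W/2$. Let $y$ be an $\eta$-optimal plan on $[0,W]$, and let $z$ be the optimal path on $[0,T]$ from the same point. Put $\delta_k=\|y_k-z_k\|$. Suppose that the numbers $\Lambda_1,\dots,\Lambda_W$ satisfy:*

* *(a) $\Lambda_k\ge N\alpha\delta_k$ for all $k$;*
* *(b) for $k\ge N$, the extra costs of splicing $z_{0:k}$ to $y_{k:W}$ and of splicing $y_{0:k}$ to $z_{k:T}$ sum to at most $\Lambda_k\delta_k$.*

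*Then the loss of $y$ on $[0,K]$ is at most $2\eta+2080\,S/(\alpha W^2)$, where $S=\sum_{k=1}^W\Lambda_k^2$.*

*Proof.* Let $\Phi_k$ be the loss of $y$ on $[0,k]$, and let $E_k=\frac\alpha2\sum_{t=1}^k\delta_t^2$. Continuing $y_{0:k}$ optimally and applying (2) gives $E_k\le\Phi_k$.

Fix $k\ge N$, and let $e_1,e_2$ be the two extra costs in (b). The first splice is a candidate plan, so $J_{0,k}(y)\le J_{0,k}(z)+e_1+\eta$. The second follows $y$ until time $k-N$, so $\Phi_{k-N}\le J_{0,k}(y)-J_{0,k}(z)+e_2$. Therefore

$$
\Phi_{k-N}\le\eta+\Lambda_k\delta_k. \tag{5}
$$

Let $a\ge0$ and $a+2N\le b\le W$. Average (5) over $a+N\le k\le b$, a range of at least $(b-a)/2$ indices. Monotonicity of $\Phi$ and the Cauchy–Schwarz inequality give

$$
\Phi_a\le\eta+\frac{\sqrt{8SE_b/\alpha}}{b-a}\le\eta+\frac{E_b}8+\frac{16S}{\alpha(b-a)^2}. \tag{6}
$$

We iterate (6) over shrinking intervals, as is customary in elliptic regularity theory [15]. Let $m\ge0$ be the largest integer with $8N2^m\le W$. Put $a_0=K$ and $a_{j+1}=a_j+2N2^{m-j}$ for $0\le j\le m$. Then $a_{m+1}\le W$ and $a_{j+1}-a_j>2^{-j}W/8$. Using $E_{a_j}\le\Phi_{a_j}$ at the intermediate points,

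$$
\Phi_K\le\sum_{j=0}^m8^{-j}\Big(\eta+\frac{1024\cdot4^jS}{\alpha W^2}\Big)+8^{-m-1}E_W\le2\eta+\frac{2048S}{\alpha W^2}+8^{-m-1}E_W.
$$

Finally, $8^{-m-1}\le(8N/W)^2$, and (a) gives $E_W\le S/(2\alpha N^2)$. So the last term is at most $32S/(\alpha W^2)$. ∎

**Theorem 1 (Regret upper bound).** *Suppose $0\le f_t\le M$ on $\mathbb X\times\mathbb X$, and let $\Lambda=HM/r$. For $W\ge8N$ and $1\le K\le W/2$, Algorithm 1 with $\eta$-optimal plans has regret at most*

$$
\frac{2080\,\Lambda^2}{\alpha}\cdot\frac{T}{KW}+2\eta\Big\lceil\frac TK\Big\rceil .
$$

*In particular, with exact plans,*

$$
\mathrm{Reg}(\mathrm{HWC})\le\frac{6240\,\Lambda^2}{\alpha}\cdot\frac T{W^2},\qquad \mathrm{Reg}(\mathrm{MPC})\le\frac{2080\,\Lambda^2}{\alpha}\cdot\frac TW .
$$

*Proof.* By convexity, a splice has extra cost at most $\varepsilon HM\le\Lambda\delta/2$. So (b) holds with $\Lambda_k=\Lambda$. Strong convexity along a diameter of $\mathbb X$ gives $M\ge\alpha D^2/8$. Hence $\Lambda\ge N\alpha D^3/(4r^2)\ge N\alpha D$, and (a) holds.

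At most $T/K$ plans end before time $T$. Lemma 3 applies to each of them with $S=W\Lambda^2$. Every other plan loses at most $\eta$. Add up the losses, and use $\lfloor W/2\rfloor\ge W/3$ for HWC. ∎

**Theorem 2 (Competitive ratio).** *Suppose each $f_t$ is nonnegative and $l$-smooth on $\mathbb R^{2n}$. There are $C$ and $W_0$, depending only on $N$, $D$, $r$, $\alpha$ and $l$, such that for $W\ge W_0$,*

$$
\mathsf C_T(x^{\mathrm{HWC}})\le\Big(1+\frac C{W^2}\Big)\mathsf C_T(x^*).
$$

The proof is in Appendix A. Neither theorem depends explicitly on the dimension.

**Inexact predictions.** Suppose the plan $y$ minimizes forecast costs $\hat f_t$, where each $\hat f_t-f_t$ is $\epsilon$-Lipschitz. Let $y^\circ$ be the exact plan. By (2), the true suboptimality $\eta$ of $y$ satisfies
$$\tfrac\alpha2\|y-y^\circ\|^2\le\eta\le\epsilon\sqrt{2W}\,\|y-y^\circ\|.$$
Thus $\eta\le4W\epsilon^2/\alpha$, and HWC has regret $O(T(W^{-2}+\epsilon^2))$ for $T\ge W$.

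**Computation.** HWC solves about $W/2$ times fewer problems than MPC. Solving each to accuracy $\eta=1/W$ preserves the regret rate.

## V. Fundamental Limits

We first show that the exponent $2$ in Theorems 1 and 2 is optimal. We then compare HWC with the best algorithm for each individual system.

**Theorem 3 (One ramp constraint).** *Let $\alpha>0$, $\beta\ge0$, $W\ge1$ and $\Delta=\max\{2W+1,\lceil8\beta/\alpha\rceil\}$. Consider $\mathbb X=[-R,R]$ with $R=4+4\beta/\alpha$, the initial point $x_0=1$, the constraint $|x_t-x_{t-1}|\le2$, and the costs*

$$
f_t(x_{t-1},x_t)=\tfrac\alpha2(x_t-\theta_t)^2+\tfrac\beta2(x_t-x_{t-1})^2 .
$$

*For every randomized online algorithm $\mathcal A$, there are targets $\theta_1,\dots,\theta_T\in\mathbb X$ such that*

$$
\mathbb E\,\mathrm{Reg}(\mathcal A)\ge\frac\alpha{4\Delta}\Big\lfloor\frac T\Delta\Big\rfloor .
$$

*This holds even if $\mathcal A$ is also told every $\theta_t$ in advance up to an error of $1/W$.*

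The proof is in Appendix B. For $T\ge\Delta$ the bound is $\Omega(T/W^2)$. Since $\mathsf C_T(x^*)=O(T)$ on these instances, every competitive ratio is at least $1+\Omega(1/W^2)$.

**Why the decay is polynomial.** Saturated constraints force consecutive states to move together. A unit change of slope just beyond the window then shifts about $W$ states by $1/W$ each. Failing to anticipate it costs about $1/W$, and this can happen once every $O(W)$ stages.

Other systems, such as the one in [1], allow faster rates. To treat all of them at once, we use one more assumption.

**Assumption 3.** There is $L\ge1$ with the following property. For $Z\in\mathcal Z$, $(x,x')\in Z$ and $y\in\mathbb X$, some $(y,y')\in Z$ satisfies $\|y'-x'\|\le L\|y-x\|$.

Hoffman's bound [16] states that the distance from a point to a nonempty polyhedron is at most a constant times the constraint violation, with a constant that depends only on the constraint matrix. Hence Assumption 3 holds whenever the sets in $\mathcal Z$ are polytopes with a common constraint matrix. This covers Example 2 with fixed $A,B$ and polytopes $\mathbb X,\mathbb U$.

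Fix $\alpha\le l\le\infty$, where $l=\infty$ means that no smoothness is required. Let $\mathcal F_G$ be the class of $l$-smooth costs that satisfy Assumption 2 and are $G$-Lipschitz on $\mathbb X\times\mathbb X$. The minimax regret per stage of the system is

$$
\mathcal R_G(W)=\limsup_{T\to\infty}\frac1T\,\inf_{\mathcal A}\ \sup\ \mathbb E\,\mathrm{Reg}(\mathcal A).
$$

The supremum is over instances with costs in $\mathcal F_G$. The algorithm may be randomized, and may be designed for the given system, $G$ and $T$.

**Theorem 4 (Rate optimality on each system).** *Fix a system that satisfies Assumptions 1 and 3.*

1. *Let $g>0$ be nonincreasing with $g(W)=O(g(2W))$, for example $g(W)=W^{-p}$. If $\mathcal R_G(W)=O(g(W))$ for every $G$, then $\mathrm{Reg}(\mathrm{HWC})=O(g(W)\,T)$ on $\mathcal F_G$ for every $G$.*
2. *Let $0<\gamma\le1$. If $\mathcal R_G(W)\le e^{-\Omega(W^\gamma)}$ for every $G$, then $\mathrm{Reg}(\mathrm{HWC})\le e^{-\Omega(W^\gamma)}\,T$ on $\mathcal F_G$ for every $G$.*

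*The asymptotics are in $W$. The bounds for HWC are uniform in $T$ and in the instance, and the implied constants may depend on $G$.*

The proof is in Appendix C. The theorem applies even when the best rate of the system is unknown. In case 2, it does not preserve the constant in the exponent.

## VI. Comparison with MPC

Theorem 1 gives MPC only the bound $O(T/W)$. The next theorem shows that this exponent is correct.

**Theorem 5.** *For each integer $d\ge1$, there is a time-invariant system $x_t=Ax_{t-1}+bu_t$ in $\mathbb R^{2d}$, with $|u_t|\le1$ and $\mathbb X$ a ball, that satisfies Assumption 1 and has the following property. There are $G,c,C>0$ such that, for all $T\ge W\ge2$, some quadratic costs in $\mathcal F_G$ with $\alpha=l=1$ give*

$$
\mathrm{Reg}(\mathrm{MPC})\ge c\,\frac{T-W}{W^{1+2/d}}-C .
$$

*The same holds, with other constants, if MPC uses any fixed convex Lipschitz terminal cost.*

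The proof is in Appendix D. Suppose we want regret $\epsilon$ per stage on this system. HWC needs a window of order $\epsilon^{-1/2}$ at most, while MPC needs one of order $\epsilon^{-d/(d+2)}$ at least. The gap is polynomial for $d\ge3$ and approaches a quadratic gap as $d$ grows.

## VII. Conclusion

For controllable linear systems with convex constraints and strongly convex costs, the optimal worst-case regret is $\Theta(T/W^2)$. For smooth nonnegative costs, the optimal worst-case competitive ratio is $1+\Theta(1/W^2)$. Executing half of each plan attains both, and it attains the faster rates of easier polyhedral systems without modification.

Several questions remain open: i) the sharp dependence on $N$ and $D/r$; ii) a test that reads the rate of a system from its constraints; iii) errors in the predicted constraints; iv) nonlinear dynamics.

## Appendix

Appendices A–D prove Theorems 2–5, in that order.

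### A. Proof of Theorem 2

A nonnegative $l$-smooth function satisfies $\|\nabla f\|^2\le2lf$. Hence

$$
f(\pi')\le f(\pi)+\sqrt{2lf(\pi)}\,\|\pi'-\pi\|+\tfrac l2\|\pi'-\pi\|^2\le2f(\pi)+l\|\pi'-\pi\|^2. \tag{7}
$$

**Part 1: one plan.** Use the notation of Lemma 3 with $\eta=0$, and put

$$
c_t=f_t(z_{t-1},z_t)+\mathbf 1_{\{t\le W\}}f_t(y_{t-1},y_t),\qquad P_k=\sum_{t=1}^Tw_{t-k}c_t .
$$

A splice at $k$ moves transition $t$ by at most $Cw_{t-k}\delta_k$. By (7) and Cauchy–Schwarz, the two extra costs sum to at most $C(\delta_k\sqrt{P_k}+\delta_k^2)$.

The cost $f_k$ is nonnegative at the midpoint of the transitions of $y$ and $z$. Assumption 2 therefore gives $\alpha\delta_k^2/4\le c_k\le P_k$. So (a) and (b) hold with $\Lambda_k=C\sqrt{P_k}$.

Moreover, $\sum_{k=1}^Ww_{t-k}\le C\rho^{(t-W)_+}$ and $J_{0,W}(y)\le J_{0,W}(z)$. By Lemma 3, the loss of the plan is at most

$$
\frac C{W^2}\sum_{t=1}^T\rho^{(t-W)_+}f_t(z_{t-1},z_t). \tag{8}
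$$

A plan that reaches time $T$ has zero loss, so it also obeys (8).

**Part 2: summation.** Let $x$ be the trajectory of HWC. Let $I_b=\{bK+1,\dots,(b+1)K\}\cap[1,T]$, and let $R_b$ be the loss on this block. Let $z^b$ follow $x$ until time $bK$ and continue optimally from there.

The cost of $z^{b+1}$ exceeds that of $z^b$ by $R_b$. So (2) gives $\|z^{b+1}-z^b\|^2\le2R_b/\alpha$. The path $z^{b+i+1}$ coincides with $x$ through the end of $I_{b+i}$. Hence, by (7),

$$
\sum_{t\in I_{b+i}}f_t(z^b_{t-1},z^b_t)\le2\sum_{t\in I_{b+i}}f_t(x_{t-1},x_t)+\frac{4l}\alpha(i+1)\sum_{j=b}^{b+i}R_j .
$$

In the bound (8) for $R_b$, the stages in $I_{b+i}$ have weight at most $\rho^{(i-2)_+}$, because $W\le2K+1$. Sum over $i$ and $b$, using $\sum_i(i+1)^2\rho^i<\infty$. This gives

$$
\mathrm{Reg}\le\frac C{W^2}\big(\mathsf C_T(x)+\mathrm{Reg}\big)=\frac C{W^2}\big(\mathsf C_T(x^*)+2\,\mathrm{Reg}\big).
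$$

For $W^2\ge4C$ we conclude that $\mathrm{Reg}\le2C\,\mathsf C_T(x^*)/W^2$. ∎

### B. Proof of Theorem 3

**Part 1: a change of variables.** Let $s_t=(-1)^t$, $e_t=x_t-s_t$ and $v_t=-s_t(e_t-e_{t-1})$. Then $e_0=0$ and $x_t-x_{t-1}=s_t(2-v_t)$. The ramp constraint becomes $0\le v_t\le4$. In particular, $|e_t-e_{t-1}|=v_t$.

Given $\mu_t\in\{0,1\}$ and $|\xi_t|\le1$, put $m_t=\mu_t+2\beta/\alpha$ for $t\le T$, put $m_{T+1}=0$, and let

$$
\theta_t=s_t(1+m_t+m_{t+1})+\xi_t\in\mathbb X .
$$

Since $v_t=-s_te_t-s_{t-1}e_{t-1}$, we have $-\sum_ts_te_t(m_t+m_{t+1})=\sum_tm_tv_t$. Expanding the squares shows that, up to a term independent of the path,

$$
\frac{\mathsf C_T(x)}\alpha=\sum_{t=1}^T\Big(\tfrac12e_t^2-\xi_te_t+\mu_tv_t+\frac\beta{2\alpha}v_t^2\Big). \tag{9}
$$

**Part 2: random targets.** Set $\mu_t=\xi_t=0$ on the first $T-\Delta\lfloor T/\Delta\rfloor$ stages. These stages contribute a nonnegative amount to (9). Split the remaining stages into epochs of length $\Delta$. For each epoch, draw an independent uniform sign $\sigma$ and set:

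* $\mu_t=0$ on its first two stages, and $\mu_t=1$ on the others;
* $\xi_t=\sigma/W$ on its last $W$ stages, and $\xi_t=0$ on the others.

The targets lie within $1/W$ of a fixed sequence, which may be given to $\mathcal A$.

**Part 3: the online cost.** Let $k$ be the second stage of an epoch. For every later $t$ in the epoch, $|e_t-e_k|$ is at most the sum of $\mu_jv_j$ over the epoch. So the epoch contributes at least $-\sigma e_k$ to (9). Since $\Delta\ge2W+1$, the decision $e_k$ is independent of $\sigma$. Thus (9) has nonnegative expectation under $\mathcal A$.

**Part 4: the offline cost.** Keep $e_t=0$ before the first epoch. In each epoch, move $e$ to $\sigma/\Delta$ at whichever of the first two stages permits that direction, and hold it there. This path is feasible. Each epoch contributes at most

$$
\frac1{2\Delta}-\frac1\Delta+\frac{2\beta}{\alpha\Delta^2}\le-\frac1{4\Delta}.
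$$

The claimed bound therefore holds on average over the signs, and hence for some choice of them. ∎

### C. Proof of Theorem 4

Fix $G$. Adding constants to the costs does not change the regret, so we may assume that costs in $\mathcal F_G$ take values in $[0,M]$ on $\mathbb X\times\mathbb X$, where $M=2GD$. Put $Q=3NM/\kappa$. Let $\mathcal V$ be the set of lower semicontinuous convex functions $\phi:\mathbb X\to\mathbb R$ with $\operatorname{osc}\phi\le Q$. Define

$$
\mathcal T_{a,b}\phi(x)=\min\{J_{a,b}(y)+\phi(y_b):\ y\text{ is a path with }y_a=x\},
$$

$$
\omega(W)=\sup\ \operatorname{osc}\big(\mathcal T_{0,W}\phi-\mathcal T_{0,W}\psi\big).
$$

The supremum is over $\phi,\psi\in\mathcal V$, costs in $\mathcal F_G$ and sets in $\mathcal Z$. Thus $\omega(W)$ measures how much the future beyond $W$ stages can affect the present. The operators $\mathcal T_{a,b}$ are monotone and commute with adding constants. Hence $\omega$ is nonincreasing and $\omega\le2Q$.

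**Lemma 4.** *There is a constant $\Gamma$ such that, for $\phi\in\mathcal V$ and $j\ge N$, the function $\mathcal T_{0,j}\phi$ is convex, is $\Gamma$-Lipschitz, and has oscillation at most $Q-NM$.*

*Proof.* Partial minimization preserves convexity. By composing operators, it suffices to treat $N\le j<2N$. Let $x,x'\in\mathbb X$, and let $z$ be optimal from $x'$. Some path leads from $x$ to $\kappa z_j$ in $j$ steps. Therefore

$$
\mathcal T_{0,j}\phi(x)\le2NM+\phi(z_j)+(1-\kappa)Q\le\mathcal T_{0,j}\phi(x')+Q-NM .
$$

Next, Assumption 3 gives a path $y$ from $x$ with $\|y_t-z_t\|\le L^{2N}\|x-x'\|$ for all $t\le j$. Modify its last $N$ steps as in Lemma 2, so that it ends at the point $(1-\varepsilon)z_j-\varepsilon v$ of (4). Here $\varepsilon\le C\|x-x'\|$. Including $\phi$, the modified path costs at most

$$
J_{0,j}(y)+\varepsilon NM+\phi(z_j)+\varepsilon Q\le\mathcal T_{0,j}\phi(x')+C\|x-x'\|.\qquad∎
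$$

**Lemma 5.** *On $\mathcal F_G$, Algorithm 1 has regret at most $(T/K)\,\omega(W-K)$.*

*Proof.* Take a plan $y$ on $[0,W]$ with $W<T$, and let $z$ be the optimal path from the same point. We have $V_W\in\mathcal V$, by Lemma 4 if $T-W\ge N$ and trivially otherwise. Let $\tilde V=\mathcal T_{K,W}0$. Optimality of the plan gives $J_{0,K}(y)+\tilde V(y_K)\le J_{0,K}(z)+\tilde V(z_K)$. So its loss is at most

$$
(V_K-\tilde V)(y_K)-(V_K-\tilde V)(z_K)\le\omega(W-K).
$$

There are at most $T/K$ such plans, and the other plans lose nothing. ∎

The converse is the main step.

**Proposition 1.** *Let $G'=G+\alpha D+\Gamma$ and $\tau(W)=W\mathcal R_{G'}(W)+\rho^W$. For all integers $W\ge N$ and $m\ge1$,*

$$
\omega(4W)\le C\Big(m\,\tau(W)+\frac{\omega(W)}m\Big), \tag{10}
$$

*where $C$ does not depend on $m$.*

We will use the following *linearization* fact. Suppose a convex minimization problem has a summand $\phi$ that is convex and $\Gamma$-Lipschitz on $\mathbb X$, and fix a minimizer. Then $\phi$ can be replaced by an affine minorant, of slope at most $\Gamma$ and exact at that minimizer, so that the minimizer remains optimal. To see this, extend $\phi$ to a convex $\Gamma$-Lipschitz function on $\mathbb R^n$ and apply the subdifferential sum rule.

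*Proof.* Fix $4W$ stages and $\phi^0,\phi^1\in\mathcal V$. Write $\tau=\tau(W)$ and

$$
V^i_t=\mathcal T_{t,4W}\phi^i,\qquad F_t=V^1_t-V^0_t,\qquad V^i=V^i_{2W},\qquad\bar V=\tfrac12(V^0+V^1).
$$

We must bound $\operatorname{osc}F_0$. Lemma 4 applies to $V^i_t$ for all $t\le3W$.

**Part 1: a random instance from two paths.** We claim that any two paths $y^0,y^1$ on $[W,2W]$ satisfy

$$
\bar V(\bar y)-\tfrac12\big[V^0(y^0_{2W})+V^1(y^1_{2W})\big]\le C_1\big(\tau+\|y^0-y^1\|^2\big), \tag{11}
$$

where $\bar y=\frac12(y^0_{2W}+y^1_{2W})$ and $C_1$ is a constant.

Choose a subgradient $q$ of $\bar V$ at $\bar y$ with $\|q\|\le\Gamma$. Minimize

$$
-q^\top x+\tfrac12\sum_{i=0,1}\big[J_{2W,3W}(\xi^i)+V^i_{3W}(\xi^i_{3W})\big]
$$

over $x\in\mathbb X$ and paths $\xi^0,\xi^1$ that both start at $x$. The minimum is $\nu=\bar V(\bar y)-q^\top\bar y$. By linearization, the minimum is still $\nu$ when each $V^i_{3W}$ is replaced by a suitable affine minorant $\ell^i$ of slope at most $\Gamma$.

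Let $p^0,p^1$ be the paths on $[W,2W]$ that start at $0$ and catch up with $y^0,y^1$, as in Lemma 1. Let $\bar p$ be their average. Extend $p^i$ to $[2W,3W]$ optimally for the terminal cost $V^i_{3W}$. Then extend it back to $0$ in $N$ further steps.

Draw a fair bit $i$. Define an *epoch* on the stages $W+1,\dots,3W+N$, with the given sets $Z_t$ and the following costs.

* For $W<t\le2W$, the cost is $\frac\alpha2\|x_t-\bar p_t\|^2$.
* For $2W<t\le3W$, the cost is $f_t$. At stage $2W+1$ we add $-q^\top x_{2W}$.
* For $3W<t\le3W+N$, the cost is $\frac\alpha2\|x_t-p^i_t\|^2$. At stage $3W+1$ we add $\ell^i(x_{3W})$.

All these costs lie in $\mathcal F_{G'}$. Start at the origin and repeat the epoch with independent bits.

In each epoch, an online algorithm chooses $x_{2W}$ independently of $i$. The quadratic terms are nonnegative, so its expected cost in the epoch is at least $\nu$.

An offline solution can follow $p^i$, which begins and ends at $0$. By Lemma 1, $\|p^i_{2W}-y^i_{2W}\|\le Dw_W\le C\rho^W$. So its cost in the epoch is at most

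$$
\tfrac\alpha8(N+1)\|y^0-y^1\|^2+V^i(y^i_{2W})-q^\top y^i_{2W}+C\rho^W .
$$

Average over $i$ and subtract from $\nu$. The terms containing $q$ cancel. Hence the expected regret per epoch is at least the left side of (11) minus $C(\|y^0-y^1\|^2+\rho^W)$. An epoch has at most $3W$ stages, so this quantity is at most $3W\mathcal R_{G'}(W)$. This proves (11).

**Part 2: one path serves both futures.** Fix $a\in\mathbb X$ and write $J=J_{0,2W}$. Among the paths from $a$, let $y$ minimize $J(y)+\bar V(y_{2W})$, and let $z^i$ minimize $J(z)+V^i(z_{2W})$. Put

$$
\epsilon_i=J(y)+V^i(y_{2W})-V^i_0(a)\ge0,\qquad\epsilon=\tfrac12(\epsilon_0+\epsilon_1).
$$

By (2), $\|y-z^i\|^2\le2\epsilon_i/\alpha$. Hence $\|z^0-z^1\|^2\le8\epsilon/\alpha$.

Let $y^i=(1-\lambda)y+\lambda z^i$ with $0<\lambda\le1$, and define $\bar y$ as in (11). Convexity gives the first line below. Convexity and the optimality of $y$ give the second.

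$$
\begin{aligned}
\tfrac12\textstyle\sum_i\big[J(y^i)+V^i(y^i_{2W})\big]&\le J(y)+\bar V(y_{2W})-\lambda\epsilon,\\
\tfrac12\textstyle\sum_iJ(y^i)+\bar V(\bar y)&\ge J(y)+\bar V(y_{2W}).
\end{aligned}
$$

Subtracting and applying (11) yields $\lambda\epsilon\le C_1(\tau+8\lambda^2\epsilon/\alpha)$. The choice $\lambda=\min\{1,\alpha/(16C_1)\}$ gives $\epsilon\le C\tau$. Consequently,

$$
|F_0(a)-F_{2W}(y_{2W})|=|\epsilon_1-\epsilon_0|\le C\tau. \tag{12}
$$

**Part 3: two starting points.** Let $y$ and $y'$ minimize $J+\bar V$ from $a$ and from $a'$, respectively. For $0\le s\le1$, let $y(s)=(1-s)y+sy'$, restricted to $[W,2W]$. For a convex function $h$ on $[0,1]$, write $\operatorname{var}h=h'(1^-)-h'(0^+)$. Put $k(s)=\bar V(y_{2W}(s))$. We claim that

$$
\alpha\|y(1)-y(0)\|^2+\operatorname{var}k\le C\omega(W). \tag{13}
$$

Let $U=\mathcal T_{W,2W}\bar V$. The path $y$ minimizes $J_{0,W}+U$ from $a$. Linearize $U$ at this minimizer to obtain an affine function $\ell\le U$. Let $\psi=(1-\lambda_0)U+\lambda_0\ell$, where $\lambda_0=\min\{1,NM/(\Gamma D)\}$. By Lemma 4, both $U$ and $\psi$ belong to $\mathcal V$.

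The function $\mathcal T_{0,W}U-\mathcal T_{0,W}\psi$ vanishes at $a$, because $\ell\le\psi\le U$. Using $y'$ as a candidate path shows that it is at least $\lambda_0(U-\ell)(y'_W)$ at $a'$. Hence

$$
(U-\ell)(y'_W)\le\omega(W)/\lambda_0 .
$$

Now let $h(s)=J_{W,2W}(y(s))+k(s)$. We have $h(s)\ge U(y_W(s))\ge\ell(y_W(s))$, with $h(0)=\ell(y_W)$ and $h(1)=U(y'_W)$. Therefore

$$
h'(0^+)\ge\ell(y'_W)-\ell(y_W)\ge h(1)-h(0)-\omega(W)/\lambda_0 .
$$

Exchanging $a$ and $a'$ gives $h'(1^-)\le h(1)-h(0)+\omega(W)/\lambda_0$. So $\operatorname{var}h\le2\omega(W)/\lambda_0$. By Assumption 2, the term $J_{W,2W}(y(s))$ contributes at least $\alpha\|y(1)-y(0)\|^2$ to $\operatorname{var}h$. This proves (13).

**Part 4: subdividing the segment.** Let $s_j=j/m$. Apply (11) with $y^0=y(s_{j-1})$ and $y^1=y(s_j)$. Its left side equals

$$
\tfrac14\big[F_{2W}(y_{2W}(s_{j-1}))-F_{2W}(y_{2W}(s_j))\big]-\Big[\frac{k(s_{j-1})+k(s_j)}2-k\Big(\frac{s_{j-1}+s_j}2\Big)\Big].
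$$

Sum over $j=1,\dots,m$. The first brackets telescope. By convexity, the second brackets add up to at most $(\operatorname{var}k)/(4m)$. The squared distances on the right side of (11) add up to $\|y(1)-y(0)\|^2/m$. With (13), we obtain

$$
F_{2W}(y_{2W})-F_{2W}(y'_{2W})\le C\big(m\tau+\omega(W)/m\big).
$$

By (12), the same bound holds for $F_0(a)-F_0(a')$ with a larger constant. Taking the supremum over $a,a'$, the stages and $\phi^0,\phi^1$ proves (10). ∎

*Proof of Theorem 4.* In case 1, let $u(W)=Wg(W)$. There is a constant $C_2$ with $u(W)\le C_2u(4W)$. In particular, $g$ is bounded below by an inverse polynomial, so $\tau(W)=O(u(W))$. Take $m$ in (10) to be a sufficiently large constant. Then

$$
\frac{\omega(4W)}{u(4W)}\le C+\frac12\cdot\frac{\omega(W)}{u(W)} .
$$

So $\omega/u$ is bounded along the sequence $W=4^jN$. Monotonicity of $\omega$ and the assumptions on $g$ extend this to $\omega(W)=O(Wg(W))$ for all $W\ge N$. Lemma 5 with $K=\lfloor W/2\rfloor$ gives the claim.

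In case 2, $\tau(W)\le e^{-\Omega(W^\gamma)}$. Take $m=\lceil\tau(W)^{-1/2}\rceil$ in (10) and use $\omega\le2Q$. For large $W$ this gives $\omega(4W)\le C\sqrt{\tau(W)}$. Monotonicity of $\omega$ and Lemma 5 again complete the proof. ∎

### D. Proof of Theorem 5

**Part 1: the system.** Let $\vartheta_j=2^{j/(d+1)}$ for $1\le j\le d$. The numbers $1,\vartheta_1,\dots,\vartheta_d$ form a basis of a real number field. For any such basis, a theorem of Perron [17, Ch. V] gives $c>0$ with

$$
\max_j\operatorname{dist}(i\vartheta_j,\mathbb Z)\ge c\,i^{-1/d}\qquad\text{for all integers }i\ge1.
$$

Let $A$ be block diagonal, with planar rotations through the angles $2\pi\vartheta_j$ as blocks. Let $b=d^{-1/2}(1,0,\dots,1,0)^\top$. Then $b^\top A^ib=\frac1d\sum_j\cos(2\pi i\vartheta_j)$. Since $1-\cos2\pi s\ge8\operatorname{dist}(s,\mathbb Z)^2$, there is $c_0\in(0,1]$ with

$$
1-b^\top A^ib\ge\mu:=c_0W^{-2/d}\qquad(1\le i<W). \tag{14}
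$$

Let $\bar x=(I-A)^{-1}b$, which satisfies $\|\bar x\|\ge1/2$. Let $\mathbb X$ be the ball of radius $R=\|\bar x\|+1$ about the origin, and let $x_0=\bar x$.

We check Assumption 1. The eigenvalues of $A$ are distinct and no eigenvector is orthogonal to $b$, so $(A,b)$ is controllable. The feedback $u=-b^\top Ax/R$ is admissible on $\mathbb X$. It decreases $\|x\|^2$ by $R^{-1}(2-R^{-1})|b^\top Ax|^2$. A closed-loop eigenvector with an eigenvalue of modulus one would thus be an eigenvector of $A$ orthogonal to $b$, which is impossible. So this feedback keeps the state in $\mathbb X$ and drives it to $0$ uniformly. Near $0$, controllability lets us reach every point of a small ball within the constraints.

**Part 2: the costs.** Put

$$
e_t=A^{-t}(x_t-\bar x),\qquad v_t=1-u_t=1-b^\top(x_t-Ax_{t-1}),\qquad b_t=-A^{-t}b .
$$

The dynamics become $e_t=e_{t-1}+v_tb_t$, with $e_0=0$ and $0\le v_t\le2$. Let $\delta=\mu/(2W\|\bar x\|)\le1$ and

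$$
\hat e_t=\delta\sum_{j=1}^tb_j=\delta(I-A^{-t})\bar x .
$$

Then $W\|\hat e_t\|\le\mu$. Define $p_j=0$ for $j<W$, and $p_{t+W-1}=b_t+W\hat e_t$ for $t\ge1$. These vectors have norm at most $2$. The costs are

$$
f_t=\tfrac12\|e_t\|^2+v_t-p_t^\top e_t+p_{t-1}^\top e_{t-1}.
$$

Each is $\frac12\|x_t-\bar x\|^2$ plus an affine function of $(x_{t-1},x_t)$ with bounded slope. So they lie in $\mathcal F_G$ for some $G$ independent of $W$ and $T$.

**Part 3: the trajectory of MPC.** We show by induction that MPC plays $v_t=\delta$ for $t\le T-W$. At stage $t$ it starts from $\hat e_{t-1}$ and, up to a constant, minimizes

$$
\sum_{j=t}^{t+W-1}\big(\tfrac12\|e_j\|^2+v_j\big)-p_{t+W-1}^\top e_{t+W-1}.
$$

Consider the plan with $v_t=\delta$ and $v_j=0$ for $j>t$. It has $e_j=\hat e_t$ throughout the window, so it is feasible. At this plan, the partial derivative of the objective with respect to $v_j$ is

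$$
1+b_j^\top\big((t+W-j)\hat e_t-p_{t+W-1}\big)=1-b^\top A^{j-t}b-(j-t)\,b_j^\top\hat e_t .
$$

This is zero for $j=t$, and nonnegative for $j>t$ by (14). So the plan is optimal, and it is the only optimal plan by (2).

Suppose MPC also uses a convex Lipschitz terminal cost. Let $q$ be a subgradient of that cost at the final state of this plan, with norm at most the Lipschitz constant. Add $A^{-(t+W-1)}q$ to $p_{t+W-1}$. The optimality conditions are then unchanged, and the vectors $p_j$ remain bounded.

**Part 4: the regret.** The terms containing $p_t$ telescope, so

$$
\mathsf C_T(x^{\mathrm{MPC}})=\sum_{t=1}^T\big(\tfrac12\|e_t\|^2+v_t\big)-p_T^\top e_T\ge\delta(T-W)-\tfrac12\|p_T\|^2 .
$$

The path with $v_t=0$ for all $t$ costs zero. Since $\delta$ is a constant multiple of $W^{-1-2/d}$, the theorem follows. ∎
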